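\documentclass{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\dt}{{\bullet}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title[Frobenius amplitude and vanishing]{A direct proof of the
vanishing theorem for Frobenius amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Arapura's logarithmic
vanishing theorem for coherent sheaves on a variety that lifts modulo
$p^2$. The decomposition of the de Rham complex and Hara's lemma are
both replaced by one identity between \v{C}ech cochains, which comes
down to expanding a determinant.
\end{abstract}

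\maketitle

\tableofcontents

In \cite{arapura}, Arapura attached a number $\phi(\E,D)$, the
Frobenius amplitude, to a coherent sheaf $\E$ and a normal crossing
divisor $D$ on a smooth projective variety $X$ of dimension $n$. His
main theorem says that
$$H^i(X,\Omega_X^j(\log D)(-D)\otimes \E)=0
\quad\text{for } i+j>n+\phi(\E,D),$$
when the ground field is perfect of characteristic $p>n$ and $(X,D)$
lifts modulo $p^2$. Together with his bounds on $\phi$, it yields
Le Potier's theorem and a Kawamata-Viehweg theorem for vector bundles.
Litt \cite{litt} has simplified the proof of the bound for ample
bundles. Our purpose here is to simplify the proof of the vanishing
theorem itself, with no change in its hypotheses.

The original argument has three layers. The first is the logarithmic
decomposition theorem of Deligne and Illusie \cite[4.2]{di}, which in
turn rests on the logarithmic Cartier isomorphism. The second is a lemma
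of Hara \cite[3.3]{hara} (see also \cite[4.1]{ms}) comparing de Rham
complexes with different orders of pole along $D$. The third is a pair
of bootstrapping lemmas, which combine these in the derived category.
The later treatments that we know of also pass through the
decomposition. It is the hypothesis of the abstract version in
\cite{arapura2}, and the simplified argument for $\Q$-divisors in
\cite{ampw} uses both it and Hara's lemma. Petrov \cite{petrov} and
Ishizuka and Yoshikawa \cite{iy} obtain the decomposition from other
hypotheses by means of de Rham stacks.

For vanishing, however, there is no need to know what the de Rham
complex is quasi-isomorphic to. It is enough to send a Hodge cocycle to
a de Rham cocycle and to get it back again. The lifting provides a
\v{C}ech-de Rham cocycle $\theta$ of degree one with values in vector
fields, and there is a trace $\tau$ on forms of top degree. A \v{C}ech
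cocycle $c$ of $\E$-valued $j$-forms gives a de Rham cocycle
$c\,\theta^j$ for the Frobenius pullback of $\E$, and we will see that
$$\tau\bigl((c\,\theta^j)\,\theta^{n-j}\bigr)=j!\,(n-j)!\;c .$$
So $c$ is a coboundary whenever $c\,\theta^j$ is. The trace accepts
additional poles of order up to $p-1$ along $D$, which is why Hara's
lemma is not needed. Nor do we need the decomposition theorem, the
Cartier isomorphism below the top degree, or derived categories. Only
standard facts about \'etale maps and \v{C}ech cohomology are used
without proof.

The ingredients have a history. The cocycle $\theta$ and the idea of
multiplying it by itself come from the proof of \cite[2.1]{di}, and
duality is used in \cite[2.3]{di} to reach dimension $p$. The map $\tau$
is Cartier's operator in top degree. We construct both $\theta$ and
$\tau$ in section~\ref{sec:cocycle}. The closest precedent for the
identity above is the splitting of $\Omega_X^j\to F_*\Omega_X^j$ by
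Buch, Thomsen, Lauritzen and Mehta \cite[theorem 2]{btlm}, for varieties
on which the Frobenius itself lifts. Our observation is that pairing
into the top degree still gives a left inverse, on the level of
cochains, when the Frobenius lifts only locally and poles are allowed.
This is proved in section~\ref{sec:van}. The theorem then follows by
rounding divisors, in the manner of \cite[3.8]{hara}.

\section{Frobenius amplitude and liftings}

Until the last section, $k$ is a perfect field of characteristic $p>0$,
$X$ is a smooth projective $k$-variety of dimension $n$, and $D$ is a
reduced normal crossing divisor on $X$. We abbreviate
$\Omega_X^j(\log D)$ to $\Omega^j$, and write $T$ for the dual of
$\Omega^1$.

Let $F$ be the absolute Frobenius, and put $\E^{(p^e)}=F^{e*}\E$. On $X$,
or on any scheme \'etale over $X$, the sheaf $F_*\F$ is just $\F$ with
a function $f$ acting as $f^p$. For any coherent $\E$ and $\F$,
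associativity of the tensor product gives
$\E\otimes F_*\F=F_*(\E^{(p)}\otimes\F)$, and so
\begin{equation}\label{eq:proj}
H^i(X,\E\otimes F_*\F)\cong H^i(X,\E^{(p)}\otimes \F)
\end{equation}
as groups.

We recall the definitions from \cite[\S 1]{arapura}. The amplitude
$\phi(\E)$ is the least integer with the following property: for each
vector bundle $\F$, we have $H^i(X,\E^{(p^e)}\otimes\F)=0$ for
$i>\phi(\E)$ and $e\gg0$. The amplitude relative to $D$ is
$$\phi(\E,D)=\min\{\phi(\E^{(p^a)}(-D'))\mid a\ge 0,\
0\le D'\le (p^a-1)D\}.$$

As in \cite[4.2]{di}, a lifting of $(X,D)$ is a smooth scheme
$\tilde X$ over the Witt ring $W_2(k)$, with a relative normal crossing
divisor $\tilde D$, which reduces to $(X,D)$ modulo $p$. Suppose that
one is given. Choose a finite \'etale cover of $\tilde X$ by affine
schemes $\tilde U_\alpha$, with reductions $U_\alpha$. We can arrange
that each $\tilde U_\alpha$ has \'etale coordinates $x_1,\ldots,x_n$
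such that $\tilde D$ is defined by the full product $x_1\cdots x_n$, and
such that each $x_l$ is a unit or defines an irreducible divisor.
(Near a given point, if a coordinate vanishes there but does not occur
in the equation of $\tilde D$, add $1$ to it; then shrink.) When $D$ has
simple normal crossings, a Zariski cover will do. The fiber products
$U_{\alpha_0\ldots\alpha_r}$ over $X$ are affine, so the \v{C}ech
complex $(\check C^\dt(\E),\delta)$, formed with all tuples of indices,
computes the cohomology of any coherent sheaf $\E$.

On $U_\alpha$, the closed forms $\eta_l=dx_l/x_l$ are a basis of
$\Omega^1$. Let $v_l$ be the dual basis of $T$. For
$I\subseteq\{1,\ldots,n\}$, let $\eta_I$ and $v_I$ be the corresponding
wedge products in increasing order, and put
$\eta=\eta_1\wedge\ldots\wedge\eta_n$. Since $k$ is perfect, the
monomials $x^\mu$ with $0\le\mu_l<p$ are a basis of $F_*O_X$ on
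$U_\alpha$.

\section{A cocycle and a trace}\label{sec:cocycle}

For a divisor $B$ with $0\le B\le (p-1)D$, put
$$K_B^s=F_*(\Omega^s(B)).$$
The exterior derivative $d:K^s_B\to K_B^{s+1}$ is $O_X$-linear. So for
any coherent $\E$, we have a double complex
$\check C^r(\E\otimes K_B^s)$. We say that its elements have type
$(r,s)$, and we denote the total complex by $C_B(\E)$. The differential
is $\partial=\delta+(-1)^rd$.

A bilinear map $\E\times\F\to\G$, together with the wedge product of
forms, gives the usual cup product $C_B(\E)\times C_0(\F)\to C_B(\G)$.
For $u$ and $w$ of types $(r,s)$ and $(r',s')$, it is
$$(uw)_{\alpha_0\ldots\alpha_{r+r'}}=(-1)^{sr'}\,
u_{\alpha_0\ldots\alpha_r}\wedge w_{\alpha_r\ldots\alpha_{r+r'}},$$
and it satisfies
$\partial(uw)=(\partial u)w+(-1)^{r+s}u\,\partial w$.

The lifting enters only through the next lemma.

\begin{lemma}[Deligne-Illusie]\label{lemma:theta}
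Let $\zeta\in C_0(T)$ be the cochain of type $(0,1)$ given by
$\zeta_\alpha=\sum_l v_l\otimes\eta_l$. There is a cochain $h$ of type
$(1,0)$ such that $\theta=\zeta+h$ is a cocycle.
\end{lemma}

\begin{proof}
Regard $\zeta_\alpha$ as the linear map $\Omega^1\to F_*\Omega^1$
sending $\sum f_l\eta_l$ to $\sum f_l^p\eta_l$. Its values are closed,
so $d\zeta=0$.

Since the coordinates are \'etale, the $p$th power map has a unique
lifting $F_\alpha$ to the functions on $\tilde U_\alpha$ which extends
the Frobenius of $W_2(k)$ and sends each $x_l$ to $x_l^p$. The same is
true on any scheme \'etale over $\tilde U_\alpha$. By flatness,
multiplication by $p$ identifies functions and forms on $X$ with the
multiples of $p$ on $\tilde X$. If $\tilde f$ is a function with
reduction $f$, the chain rule gives
\begin{equation}\label{eq:chain}
d(F_\alpha\tilde f)
=p\sum_l\Bigl(\frac{\partial f}{\partial x_l}\Bigr)^p x_l^{p-1}dx_l
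=p\,\zeta_\alpha(df).
\end{equation}
On $\tilde U_{\alpha\beta}$, the homomorphisms $F_\alpha$ and $F_\beta$
agree on $W_2(k)$, and they agree modulo the square zero ideal $(p)$.
Therefore
\begin{equation}\label{eq:h}
F_\beta\tilde f-F_\alpha\tilde f=p\,h_{\alpha\beta}(f)
\end{equation}
for a $k$-derivation $h_{\alpha\beta}:O\to F_*O$ on $U_{\alpha\beta}$.

This derivation is logarithmic. To see this, let $t=x_1\cdots x_n$ be
the product of the coordinates of $\tilde U_\alpha$. It is a unit $w$
times the corresponding product for $\tilde U_\beta$. Hence
$F_\beta t-F_\alpha t=(w^{-p}F_\beta w-1)\,t^p$, and the first factor is
a multiple of $p$. So on $U_{\alpha\beta}$, the function $t^p$ divides
$h_{\alpha\beta}(t)=\sum_l(t/x_l)^p\,h_{\alpha\beta}(x_l)$. The $x_l$
are pairwise coprime, so $x_l^p$ divides $h_{\alpha\beta}(x_l)$. Thus
$h_{\alpha\beta}=\sum_l v_l\otimes x_l^{-p}h_{\alpha\beta}(x_l)$ is a
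section of $T\otimes F_*O$.

From (\ref{eq:h}) we get $\delta h=0$. Differentiating (\ref{eq:h}) and
using (\ref{eq:chain}) shows that $dh_{\alpha\beta}$ and
$\zeta_\beta-\zeta_\alpha$ agree on every $df$. They are therefore equal
off $D$, and hence everywhere. So
$\partial\theta=d\zeta+(\delta\zeta-dh)+\delta h=0$.
\end{proof}

\begin{lemma}\label{lemma:trace}
There is an $O_X$-linear map $\tau:K_B^n\to\Omega^n$ such that
$\tau d=0$, and $\tau(\eta)=\eta$ on each $U_\alpha$.
\end{lemma}

\begin{proof}
Let $Q=K_B^n/dK_B^{n-1}$. On $U_\alpha$, write
$B=\sum b_l\operatorname{div}(x_l)$ with $0\le b_l<p$. The forms
$x^\mu\eta_I$ with $-b_l\le\mu_l<p-b_l$ are a basis of $K_B^\dt$. If $I$
is the complement of $\{l\}$, then
$$d(x^\mu\eta_I)=\pm\mu_l\,x^\mu\eta.$$
As $|\mu_l|<p$, it follows that $dK_B^{n-1}$ is spanned by the
$x^\mu\eta$ with $\mu\ne0$. Therefore $\wedge^n\zeta_\alpha$, which sends
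$\eta$ to $\eta$, induces an isomorphism $\Omega^n\to Q$ over
$U_\alpha$. By lemma~\ref{lemma:theta}, the values of $\zeta_\alpha$ and
$\zeta_\beta$ are closed forms which differ by exact forms, so their
wedge products also differ by exact forms. Thus the isomorphisms patch,
and we take $\tau$ to be the composite $K_B^n\to Q\cong\Omega^n$.
\end{proof}

We extend $\tau$ to a map
$C_B(\E)\to\check C^\dt(\E\otimes\Omega^n)$ by applying $1\otimes\tau$
to the components of type $(r,n)$ and discarding all others. Since
$\tau d=0$, we have $\tau\partial=\delta\tau$.

\section{The vanishing theorem}\label{sec:van}

\begin{thm}[{Arapura \cite[\S 8]{arapura}}]\label{thm:van}
Let $X$ be a smooth projective variety of dimension $n$ over a perfect
field $k$ of characteristic $p>n$, and let $D$ be a reduced normal
crossing divisor such that $(X,D)$ lifts to $W_2(k)$. Then every
coherent sheaf $\E$ on $X$ satisfies
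$$H^i(X,\Omega_X^j(\log D)(-D)\otimes\E)=0$$
for $i+j>n+\phi(\E,D)$.
\end{thm}

We begin with the identity from the introduction. Using the wedge
product on $\wedge^\dt T$, form the powers
$\theta^j\in C_0(\wedge^jT)$. They are cocycles. A cocycle
$c\in\check C^i(\E\otimes\Omega^j)$ gives a cocycle $c\otimes 1$ of type
$(i,0)$ in $C_B(\E\otimes\Omega^j)$, because $1$ is a closed section of
$K_B^0$. The duality between $\Omega^j$ and $\wedge^jT$, under which
$\eta_I$ and $v_I$ are dual bases, then gives a cocycle
$$\sigma(c)=(c\otimes1)\,\theta^j\in C_B(\E)$$
of degree $i+j$. To return, we multiply by $\theta^{n-j}$, which takes
us to $C_B(\E\otimes\wedge^{n-j}T)$, then apply $\tau$, and finally use
the isomorphism
\begin{equation}\label{eq:dual}
\Omega^j\cong{\mathcal H}om(\Omega^{n-j},\Omega^n)
=\wedge^{n-j}T\otimes\Omega^n,\qquad
\eta_I\mapsto v_{I'}\otimes(\eta_I\wedge\eta_{I'}),
\end{equation}
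given by the wedge product. Here $I'$ is the complement of $I$.

\begin{lemma}\label{lemma:identity}
$\tau(\sigma(c)\,\theta^{n-j})=j!\,(n-j)!\;c$.
\end{lemma}

\begin{proof}
The product contains $n$ factors $\theta=\zeta+h$, and $\tau$ sees only
forms of degree $n$. So every term involving $h$ is discarded, and we
may replace $\theta$ by $\zeta$. On $U_{\alpha_0\ldots\alpha_i}$, use the
coordinates of $U_{\alpha_i}$, and write $c=\sum_{|I|=j}c_I\otimes\eta_I$
with $c_I$ sections of $\E$. Since
$\zeta^s=s!\sum_{|I|=s}v_I\otimes\eta_I$ for all $s$, we get
$$\bigl((c\otimes1)\,\zeta^j\bigr)\,\zeta^{n-j}
=j!\,(n-j)!\sum_{|I|=j}c_I\otimes v_{I'}\otimes(\eta_I\wedge\eta_{I'}).$$
Now $\tau$ fixes $\eta_I\wedge\eta_{I'}=\pm\eta$, and (\ref{eq:dual})
identifies the resulting sum with $c$.
\end{proof}

\begin{lemma}\label{lemma:descent}
Suppose that $p>n$. Let $\E$ be a coherent sheaf, $G$ any integral
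divisor supported on $D$, and $m$ an integer. If
$$H^i(X,\Omega^j(G)\otimes\E^{(p)})=0$$
for all $i+j=m$, then
$$H^i(X,\Omega^j(\lfloor G/p\rfloor)\otimes\E)=0$$
for all $i+j=m$.
\end{lemma}

\begin{proof}
Put $B=G-p\lfloor G/p\rfloor$, so that $0\le B\le(p-1)D$. After
replacing $\E$ by $\E(\lfloor G/p\rfloor)$, we can assume that $G=B$. By
(\ref{eq:proj}), the hypothesis says that $H^r(X,\E\otimes K_B^s)=0$ for
$r+s=m$. Filtering $C_B(\E)$ by $s$, we conclude that $H^m(C_B(\E))=0$.

Let $c\in\check C^i(\E\otimes\Omega^j)$ be a cocycle with $i+j=m$. Then
$\sigma(c)=\partial u$ for some $u$, and lemma~\ref{lemma:identity} gives
$$j!\,(n-j)!\;c=\tau\bigl(\partial(u\,\theta^{n-j})\bigr)
=\delta\,\tau(u\,\theta^{n-j}).$$
The factorials are prime to $p$, so $c$ is a coboundary.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:van}]
Choose $a$ and $0\le D'\le(p^a-1)D$ so that $\E'=\E^{(p^a)}(-D')$ has
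amplitude $\phi(\E,D)$, and fix $m>n+\phi(\E,D)$. If $i+j=m$ and
$j\le n$, then $i>\phi(\E')$. So for $e\gg0$ and $G=-p^eD'-D$, we have
$$H^i(X,\Omega^j(G)\otimes\E^{(p^{a+e})})
=H^i(X,\Omega^j(-D)\otimes(\E')^{(p^e)})=0$$
for all $i+j=m$. Applying lemma~\ref{lemma:descent} $a+e$ times gives
$$H^i(X,\Omega^j(\lfloor G/p^{a+e}\rfloor)\otimes\E)=0$$
for all $i+j=m$. Since $D\le -G\le p^{a+e}D$, the divisor
$\lfloor G/p^{a+e}\rfloor$ is $-D$.
\end{proof}

\begin{remark}
The sheaf $\E$ is merely carried along in lemma~\ref{lemma:identity}.
This is why it need not lift or be locally free. The hypothesis $p>n$
is used once, to cancel $j!\,(n-j)!$.
\end{remark}

\section{Some consequences}

We close with two known corollaries, whose proofs now become independent
of the decomposition theorem as well. The first is a form of
\cite[3.8]{hara}. For $D=0$, it is the Kodaira-Akizuki-Nakano theorem of
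Deligne, Illusie and Raynaud.

\begin{cor}
Let $(X,D)$ be as in theorem~\ref{thm:van}, and let $L$ be an ample
$\Q$-divisor whose fractional part is supported on $D$. Then
$$H^i(X,\Omega_X^j(\log D)(\lceil L\rceil-D))=0$$
for $i+j>n$.
\end{cor}

\begin{proof}
Put $\E=O_X(\lceil L\rceil)$ and
$G=\lceil p^eL\rceil-p^e\lceil L\rceil-D$. Then $D\le -G\le p^eD$. For
$e\gg0$, the sheaves
$\Omega^j(G)\otimes\E^{(p^e)}=\Omega^j(\lceil p^eL\rceil-D)$ have no
higher cohomology by Serre's theorem. Now apply
lemma~\ref{lemma:descent} $e$ times.
\end{proof}

Over a field $k$ of characteristic $0$, one considers models of
$(X,D,\E)$ over finitely generated subrings $A\subset k$. The amplitude
$\phi(\E,D)$ is then defined as the least integer which bounds the
amplitudes on all closed fibers of some model \cite[\S 1]{arapura}.

\begin{cor}
The conclusion of theorem~\ref{thm:van} holds for any coherent sheaf
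$\E$ and reduced normal crossing divisor $D$ on a smooth projective
variety $X$ over a field of characteristic $0$.
\end{cor}

\begin{proof}
Take a model which realizes $\phi(\E,D)$. After localizing $A$, we can
assume that $A$ is smooth over $\Z[1/n!]$, that the model of $X$ is
smooth and projective, that the model of $D$ has relative normal
crossings, and that the model of $\E$ is flat over $A$. For a maximal
ideal $q$, the map $A\to A/q$ lifts to $W_2(A/q)$ by smoothness. So
theorem~\ref{thm:van} applies to the fiber over $q$. Semicontinuity and
flat base change carry the vanishing to $X$.
\end{proof}

\end{document}
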